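\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\LL{{\cal L}}
\def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \medskip}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{\Large\bf The generalized 3G theorem in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim and Lee proved a four-point 3G inequality for the isotropic $\alpha$-stable process in a bounded $\kappa$-fat open set. Their bound contains an exponent $\gamma<\alpha$ and a constant, both depending on the set. We prove that with $\gamma=\alpha$ the inequality holds in every open subset of $\R^d$, $d>\alpha$, with a constant depending only on $d$ and $\alpha$. This bound is attained, up to a constant, at every quadruple of points.

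We also determine the admissible exponents for each individual open set. For the class of $\kappa$-fat sets, the best exponent differs from $\alpha$ by a quantity of exact order $\kappa^{d+\alpha}$. As an application, the Green functions of the stable and the relativistic stable process are comparable in every bounded open set.

Finally, we characterize the symmetric stable L\'evy processes for which the 3G theorem holds in all bounded open sets, by an explicit condition on the L\'evy measure.
\end{abstract}

\section{Introduction}

Conditional gauge theorems compare the Green function of a Markov process with that of its Schr\"odinger perturbation, and their proofs rest on a 3G inequality. For Brownian motion this inequality was proved in bounded Lipschitz domains by Cranston, Fabes and Zhao \cite{CFZ}. Aikawa and Lundh \cite{AL} extended it to uniformly John domains and gave a bounded domain in which it fails.

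Let $G_D$ be the Green function of the isotropic $\alpha$-stable process in an open set $D\subset\R^d$, where $0<\alpha<2\wedge d$. The 3G inequality for this process is
\begin{equation}\label{3G}
G_D(x,y)G_D(y,z)\le c\,k(x,y,z)\,G_D(x,z),\qquad
k(x,y,z):=\frac{|x-z|^{d-\alpha}}{|x-y|^{d-\alpha}|y-z|^{d-\alpha}} .
\end{equation}
It is due to Chen and Song \cite{CS1} for bounded $C^{1,1}$ domains and to Song and Wu \cite{SW} for bounded $\kappa$-fat open sets. Here $D$ is called $\kappa$-fat if there is $R_1>0$ such that $D\cap B(Q,r)$ contains a ball of radius $\kappa r$ whenever $Q\in\partial D$ and $0<r<R_1$.

Non-local perturbations \cite{CS2} lead to a quotient involving four points. Kim and Lee \cite{KL} proved that for every bounded $\kappa$-fat open set there are $c=c(D,\alpha)$ and $\gamma<\alpha$ such that
\begin{equation}\label{4G}
\frac{G_D(x,y)G_D(z,w)}{G_D(x,w)}\le c
\left(\frac{|x-w|\wedge|y-z|}{|x-y|}\vee1\right)^{\gamma}
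\left(\frac{|x-w|\wedge|y-z|}{|z-w|}\vee1\right)^{\gamma}
\frac{|x-w|^{d-\alpha}}{|x-y|^{d-\alpha}|z-w|^{d-\alpha}} .
\end{equation}
It is always understood that $x\ne y$, $z\ne w$ and $x\ne w$. The case $y=z$ is (\ref{3G}). Kim, Park and Song \cite{KPS} extended this theorem to a class of subordinate Brownian motions, again in bounded $\kappa$-fat sets. Fatness enters through Green function estimates in terms of interior reference points, as in \cite{H,J,KSV1}. The boundary Harnack principle, on the other hand, is now known in arbitrary open sets \cite{BKK,KSV2,BKuK,CC}. Our main theorem removes all assumptions on $D$ from (\ref{4G}).

\begin{thm}\label{t:main}
There is $c=c(d,\alpha)$ such that {\rm(\ref{4G})} holds with $\gamma=\alpha$ for every open set $D\subset\R^d$ and all $x,y,z,w\in D$. Conversely, any four points with $x\ne y$, $z\ne w$, $x\ne w$ lie in an open set for which the reverse inequality holds at these points, with $\gamma=\alpha$ and with $c^{-1}$ in place of $c$.
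\end{thm}

Thus the right side of (\ref{4G}) with $\gamma=\alpha$ is comparable to the supremum of the left side over all open sets. A given set may admit a smaller exponent, and the next theorem decides when. Let $\tau_U$ be the first exit time from $U$ and put
$$
s_r(x):=\E_x\tau_{D\cap B(x,r)} .
$$

\begin{thm}\label{t:exp}
Let $D\subset\R^d$ be a nonempty open set.
\begin{description}
\item{\rm(a)} Let $0\le\gamma<\alpha$. Then {\rm(\ref{4G})} holds in $D$ with some constant if and only if, for some $C$,
\begin{equation}\label{rd}
s_r(x)\le C(r/R)^{\alpha-\gamma}s_R(x),\qquad x\in D,\quad 0<r<R<\diam D .
\end{equation}
\item{\rm(b)} Inequality {\rm(\ref{4G})} holds in $D$ with some $\gamma<\alpha$ if and only if
\begin{equation}\label{fat}
\inf_{x\in D,\ 0<r<\diam D}\ r^{-\alpha}\sup_u\E_u\tau_{D\cap B(x,r)}>0 .
\end{equation}
\item{\rm(c)} There are $c_1,c_2>0$, depending only on $d$ and $\alpha$, with the following properties. In every bounded $\kappa$-fat open set, {\rm(\ref{4G})} holds with $\gamma=\alpha-c_1\kappa^{d+\alpha}$. For each $\kappa\le1/64$ there is a bounded $\kappa$-fat open set in which it fails for every $\gamma<\alpha-c_2\kappa^{d+\alpha}$.
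\end{description}
\end{thm}

Part (c) contains the theorem of Kim and Lee. It also shows that the constant $c_1$ in the value $\gamma=\alpha-c_1/\ln(2/\kappa)$, stated in \cite[Lemma 3.1]{KL}, must be allowed to depend on $\kappa$.

In \cite[Section 5]{KL}, inequality (\ref{4G}) is also proved in bounded Lipschitz domains for stable processes whose spectral density lies between two positive constants. We find the exact class of symmetric stable processes for which it holds in all open sets.

\begin{thm}\label{t:iff}
Let $d\ge2$, and let $G_D$ denote the Green functions of a symmetric $\alpha$-stable L\'evy process whose L\'evy measure $\nu$ is not carried by a proper linear subspace. The following are equivalent.
\begin{description}
\item{\rm(i)} In each bounded open set $D$, {\rm(\ref{3G})} holds for all distinct $x,y,z\in D$, with a constant that may depend on $D$.
\item{\rm(ii)} Inequality {\rm(\ref{4G})} holds with $\gamma=\alpha$ in all open sets, with one constant.
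\item{\rm(iii)} The measure $\nu$ has a density $j$, and for some constant $K$
\begin{equation}\label{A}
\int_{B(v,r)}|u-v|^{\alpha-d}j(u)\,du\le K r^\alpha\essinf_{B(v,r)}j,\qquad 0<r\le|v|/2 .
\end{equation}
\end{description}
\end{thm}

Condition (\ref{A}) combines a Muckenhoupt $A_1$ condition with the relative Kato condition. Bogdan and Sztonyk \cite{BS} showed that the latter alone is equivalent to Harnack's inequality. Condition (\ref{A}) allows densities that are unbounded on the unit sphere (Example \ref{ex}). Such densities are outside the scope of the boundary Harnack principles cited above, which require the jump kernel to be comparable at nearby points.

Our proofs do not use the boundary Harnack principle, but they owe much to its proofs. The use of mean exit times in place of reference points, and of a cutoff function to bound exit probabilities, comes from Song and Wu \cite{SW} and from Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}. For the isotropic process, Lemmas \ref{l:green} and \ref{l:one} below can also be derived from the approximate factorization in \cite[Section 3]{BKK}. Lower bounds for $G_D$ by a product of mean exit times go back to Kulczycki \cite{Ku}. The gain in the exponent from jumps at many scales is the mechanism of \cite[Lemma 5]{Bo}. Steps 1 and 3 in Section 5 adapt the necessity argument of \cite{BS}.

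Section 2 sets up a class of L\'evy processes that covers all our applications. In Section 3 we prove the generalized 3G theorem for this class and deduce Theorems \ref{t:main} and \ref{t:exp}. Section 4 treats jump functionals and the relativistic stable process. Theorem \ref{t:iff} is proved in Section 5.

The letters $c$ and $C$ denote positive constants that may change from line to line, and $f\asymp g$ means $c^{-1}g\le f\le cg$. Unless we say otherwise, constants do not depend on the open set, the points or the radii.

\section{Preliminary}

Let $X$ be a symmetric L\'evy process in $\R^d$ with no Gaussian part and with bounded continuous transition densities. Let $\nu$ be its L\'evy measure and
$$
\LL\varphi(u)=\frac12\int\big(\varphi(u+v)+\varphi(u-v)-2\varphi(u)\big)\,\nu(dv)
$$
its generator. The Green function $G_D$, with values in $[0,\infty]$, is the time integral of the killed transition density given by Hunt's formula. It is symmetric and is set equal to zero off $D\times D$. If $D_n\uparrow D$, then $G_{D_n}\uparrow G_D$. Expectations involving $X_{\tau_U}$ are restricted to $\{\tau_U<\infty\}$.

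We use three standard facts. Let $U\subset D$ be open and $x\in U$. If $y\in U$ or $\dist(y,U)>0$, the strong Markov property gives
\begin{equation}\label{smp}
G_D(x,y)=G_U(x,y)+\E_xG_D(X_{\tau_U},y).
\end{equation}
If $f\ge0$ vanishes on $U$, the Ikeda--Watanabe formula \cite{IW} gives
\begin{equation}\label{iw}
\E_xf(X_{\tau_U})\ge\int_UG_U(x,u)\int f(u+v)\,\nu(dv)\,du,
\end{equation}
with equality if $\{f\neq0\}$ is at a positive distance from $U$. If $0\le\varphi\in C_b^2(\R^d)$ and $\varphi(x)=0$, Dynkin's formula at time $t\wedge\tau_U$, with $t\to\infty$, gives
\begin{equation}\label{dyn}
\E_x\varphi(X_{\tau_U})\le\int_UG_U(x,u)(\LL\varphi)^+(u)\,du .
\end{equation}

Fix $K\ge1$, $0<\alpha_1\le\alpha_2<d$, and an increasing function $\Phi:(0,\infty)\to(0,\infty)$ with
$$
K^{-1}(R/r)^{\alpha_1}\le\Phi(R)/\Phi(r)\le K(R/r)^{\alpha_2},\qquad 0<r\le R .
$$
Put $g(r):=r^{-d}\Phi(r)$. Then $g(R)\le Kg(r)$ for $r\le R$, $g(2r)\asymp g(r)$, and
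\begin{equation}\label{intg}
\sup_v\int_{B(x,R)}g(|u-v|)\,du\le c\,\Phi(R).
\end{equation}
Fix also $R_0\in(0,\infty]$ and an open set $D$ with $\diam D\le R_0$. In this section and the next we assume that $\nu(du)=j(u)\,du$ and that the following conditions hold.
\begin{description}
\item{(C1)} $j(u)\ge K^{-1}|u|^{-d}\Phi(|u|)^{-1}$ for a.e.\ $|u|\le2R_0$.
\item{(C2)} $\int(1\wedge r^{-2}|u|^2)j(u)\,du\le K/\Phi(r)$ for $0<r\le R_0$.
\item{(C3)} $\int_{B(v,r)}g(|u-v|)j(u)\,du\le K\Phi(r)\essinf_{B(v,r)}j$ for $0<2r\le|v|\le R_0$.
\item{(C4)} $G_D(x,y)\le Kg(|x-y|)$ for distinct $x,y\in D$.
\end{description}
Where we say so explicitly, we also assume
\begin{description}
\item{(C5)} $j(u)\le K|u|^{-d}\Phi(|u|)^{-1}$ for a.e.\ $|u|\le R_0$.
\end{description}
Constants depend only on $d,K,\alpha_1,\alpha_2$. The isotropic stable process satisfies (C1)--(C5) in every open set, with $\Phi(r)=r^\alpha$, $R_0=\infty$ and $K=K(d,\alpha)$.

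For $x\in D$ define
$$
\pi_r(x):=s_r(x)/\Phi(r).
$$
By (C4) and (\ref{intg}), $0<\pi_r(x)\le c$.

\begin{lemma}\label{l:exit}
Let $x\in D$, $0<r\le R<\infty$ and $r\le R_0$. Then
\begin{equation}\label{exit}
\P_x\big(X_{\tau_{D\cap B(x,r)}}\in D\big)\le c\,\pi_r(x),\qquad
\int_{B(x,R)}G_D(x,u)\,du\le c\,\Phi(R)\,\pi_r(x),
\end{equation}
\begin{equation}\label{mono}
c^{-1}\pi_R(x)\le\pi_r(x)\le\frac{\Phi(R)}{\Phi(r)}\,\pi_R(x).
\end{equation}
In particular, $\pi_r(x)\asymp\pi_R(x)$ when $r\asymp R$.
\end{lemma}

\pf Let $U=D\cap B(x,r)$. Rescale a fixed smooth function to obtain $\varphi\ge0$ with $\varphi(x)=0$ and $\varphi=1$ off $B(x,r)$. By (C2), $|\LL\varphi|\le c/\Phi(r)$. If $X_{\tau_U}\in D$, then $X_{\tau_U}\notin B(x,r)$, so (\ref{dyn}) gives the first bound in (\ref{exit}). By the strong Markov property, (C4) and (\ref{intg}),
$$
\int_{B(x,R)}G_D(x,u)\,du\le s_r(x)+c\,\Phi(R)\,\P_x(X_{\tau_U}\in D),
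$$
which gives the second. This integral is at least $s_R(x)$, and $s_r(x)\le s_R(x)$. Hence (\ref{mono}) holds. \qed

\section{Generalized 3G theorem}

\begin{lemma}\label{l:green}
For distinct $x,y\in D$ and $r=|x-y|$,
\begin{equation}\label{green}
c^{-1}\pi_r(x)\pi_r(y)g(r)\le G_D(x,y)\le c\,\pi_r(x)g(r).
\end{equation}
If {\rm(C5)} also holds, then
\begin{equation}\label{green2}
G_D(x,y)\asymp\pi_r(x)\pi_r(y)g(r).
\end{equation}
\end{lemma}

\pf Let $U=D\cap B(x,r/4)$ and $B=D\cap B(y,r/4)$. By (\ref{smp}) and (\ref{iw}), $G_D(x,y)=I_1+I_2$, where
$$
I_1=\E_x\big[G_D(X_{\tau_U},y);\,X_{\tau_U}\notin B\big],\qquad
I_2=\int_UG_U(x,u)\int_Bj(v-u)G_D(v,y)\,dv\,du .
$$
Since $\int_BG_D(v,y)\,dv\ge s_{r/4}(y)$, (C1) gives $I_2\ge c\,r^{-d}\Phi(r)^{-1}s_{r/4}(x)s_{r/4}(y)$. With (\ref{mono}), this is the lower bound.

By (C4) and (\ref{exit}), $I_1\le c\,\pi_r(x)g(r)$. For $u\in U$, conditions (C4), (C3) and (C2) bound the inner integral in $I_2$ by
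$$
c\,\Phi(r)\essinf_{B(y-u,r/4)}j\le c\,\Phi(r)r^{-d}\,\nu\big(B(0,r/2)^c\big)\le c\,r^{-d}.
$$
Thus $I_2\le c\,s_r(x)r^{-d}=c\,\pi_r(x)g(r)$, which proves (\ref{green}).

For $v\in D\setminus B$, symmetry, (\ref{green}) and (\ref{mono}) give $G_D(v,y)\le c\,\pi_r(y)g(r)$. Hence $I_1\le c\,\pi_r(x)\pi_r(y)g(r)$. Under (C5) and by (\ref{exit}), the inner integral in $I_2$ is at most $c\,r^{-d}\pi_r(y)$. This proves (\ref{green2}). \qed

The next one-sided estimate replaces the boundary Harnack principle. It does not require (C5).

\begin{lemma}\label{l:one}
Let $x,y,w\in D$ and $r>0$ satisfy $|y-w|\le r$ and $|x-w|\ge6r$. Then
$$
G_D(x,y)\le\frac{c}{\pi_r(w)}\,G_D(x,w).
$$
\end{lemma}

\pf Put
$$
V:=D\setminus\overline{B(w,5r)},\qquad W(u):=\essinf_{B(w-u,r)}j,\qquad
\Lambda:=\int_VG_D(x,u)W(u)\,du .
$$
Apply (\ref{smp}) and (\ref{iw}) to the process started at $w$, with $U=D\cap B(w,r)$. This gives
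\begin{equation}\label{low}
G_D(w,x)\ge\int_VG_D(u,x)\int_UG_U(w,v)j(u-v)\,dv\,du\ge s_r(w)\Lambda .
\end{equation}
It remains to show that $G_D(x,y)\le c\,\Phi(r)\Lambda$.

We have $x\in V$ and $G_D(x,y)=\E_xG_D(X_{\tau_V},y)$. Note that $B(w,r)\subset B(y,2r)$ and that $|y-u|\ge4r$ for $u\in V$. By (\ref{iw}), (C4) and (C3),
$$
\E_x\big[G_D(X_{\tau_V},y);\,X_{\tau_V}\in B(y,2r)\big]
\le c\int_VG_V(x,u)\int_{B(y,2r)}g(|v-y|)j(v-u)\,dv\,du\le c\,\Phi(r)\Lambda .
$$
By (C4), the rest of the expectation is at most $c\,g(r)\P_x\big(X_{\tau_V}\in\overline{B(w,5r)}\big)$.

Rescale a fixed function to obtain $\varphi\in C_c^\infty(B(w,6r))$ with $0\le\varphi\le1$ and $\varphi=1$ on $\overline{B(w,5r)}$. Then $\varphi(x)=0$. If $u\in V$ and $|u-w|<12r$, then (C2) and (C1) give
$$
\LL\varphi(u)\le c/\Phi(r)\le c\,r^dW(u).
$$
If $u\in V$ and $|u-w|\ge12r$, then (C3) with radius $6r$ gives
$$
\LL\varphi(u)\le\int_{B(w,6r)}j(v-u)\,dv\le\frac{c}{g(r)}\int_{B(w,6r)}g(|v-w|)j(v-u)\,dv\le c\,r^dW(u).
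$$
By (\ref{dyn}), $\P_x\big(X_{\tau_V}\in\overline{B(w,5r)}\big)\le c\,r^d\Lambda$. Since $g(r)r^d=\Phi(r)$, the proof is complete. \qed

For $x,y,z,w\in D$ we write from now on
$$
a=|x-y|,\qquad b=|z-w|,\qquad \ell=|x-w|,\qquad e=|y-z|,\qquad h=\ell\wedge e,
$$
and $G(x,y,z,w):=G_D(x,y)G_D(z,w)/G_D(x,w)$. Put $Q_x:=\pi_a(x)/\pi_h(x)$ if $a<h$, and $Q_x:=1$ otherwise. Define $Q_w$ in the same way, with $w,b$ in place of $x,a$. By (\ref{mono}), both numbers are bounded below by a positive constant.

\begin{thm}\label{t:gen}
Under {\rm(C1)--(C4)},
$$
G(x,y,z,w)\le c\,Q_xQ_w\,\frac{g(a)g(b)}{g(\ell)}
\le c\left(\frac{\Phi(h)}{\Phi(a)}\vee1\right)\left(\frac{\Phi(h)}{\Phi(b)}\vee1\right)\frac{g(a)g(b)}{g(\ell)},
$$
where $\Phi(0):=0$.
\end{thm}

\pf The second inequality follows from (\ref{mono}). For the first, Lemma \ref{l:green} gives
\begin{equation}\label{crude}
G(x,y,z,w)\le c\,\frac{\pi_a(x)}{\pi_\ell(x)}\,\frac{\pi_b(w)}{\pi_\ell(w)}\,\frac{g(a)g(b)}{g(\ell)} .
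\end{equation}
\begin{enumerate}
\item If $e\ge\ell/12$, then $h\asymp\ell$. By (\ref{mono}), the first two quotients in (\ref{crude}) are at most $cQ_x$ and $cQ_w$.
\item If $a\wedge b\ge\ell/12$, both quotients are bounded, by (\ref{mono}).
\item Suppose $e<\ell/12$ and $a\wedge b<\ell/12$. The statement is invariant under $(x,y,z,w)\mapsto(w,z,y,x)$, so we may assume $b<\ell/12$. Then $a\asymp\ell$ and $h=e$. Lemma \ref{l:one} with $r=b+e$, together with (\ref{green}), gives
$$
G(x,y,z,w)\le\frac{c\,G_D(z,w)}{\pi_{b+e}(w)}\le c\,\frac{\pi_b(w)}{\pi_{b\vee e}(w)}\,g(b)=c\,Q_w\,g(b).
$$
Since $g(a)\asymp g(\ell)$, this suffices. \qed
\end{enumerate}

In the rest of this section $X$ is the isotropic stable process. Its Green function in $\R^d$ is $A|x-y|^{\alpha-d}$ with $A=A(d,\alpha)$.

\medskip
\noindent{\bf Proof of Theorem \ref{t:main}.} The upper bound is Theorem \ref{t:gen} with $\Phi(r)=r^\alpha$.

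For the converse, take $D=\R^d$ if $h=0$. Otherwise let $\rho=h/8$ and $D=\R^d\setminus(F_x\cup F_w)$, where
$$
F_x=\{u:2a\le|u-x|\le\rho\}\ \text{ if }a<h/100,\qquad F_x=\emptyset\ \text{ otherwise},
$$
and $F_w$ is defined likewise with $w,b$. All four points lie in $D$. Indeed $\ell\ge h$; moreover $|z-x|\ge0.99h$ if $F_x\neq\emptyset$, and $|y-w|\ge0.99h$ if $F_w\ne\emptyset$.

If $F_x\ne\emptyset$, then $D\cap B(x,\rho)=B(x,2a)$, so $\pi_\ell(x)\le c\,\pi_\rho(x)\le c(a/h)^\alpha$. Thus $\pi_\ell(x)\le c(a/h\wedge1)^\alpha$ in all cases. The same holds at $w$, and (\ref{green2}) gives
$$
G_D(x,w)\le c\,(a/h\wedge1)^\alpha(b/h\wedge1)^\alpha\ell^{\alpha-d}.
$$
By symmetry, it remains to show that $G_D(x,y)\ge c\,a^{\alpha-d}$. If $F_x\ne\emptyset$, this follows from $B(x,2a)\subset D$ and scaling. If both sets are empty, it is trivial.

Suppose $F_x=\emptyset\ne F_w$, and let $U=\R^d\setminus\overline{B(w,\rho)}\subset D$. Formula (\ref{smp}) for $\R^d$ with pole $w$ gives $\P_x(\tau_U<\infty)\le(\rho/\ell)^{d-\alpha}$. The same formula with pole $y$ then gives
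$$
G_U(x,y)\ge A\,a^{\alpha-d}\left[1-\left(\frac{\rho\,a}{\ell\,(|y-w|-\rho)}\right)^{d-\alpha}\right].
$$
Since $a\le\ell+|y-w|$, $\rho\le\ell/8$ and $\rho\le|y-w|/7$, the inner fraction is at most $\frac76(\frac17+\frac18)<\frac12$. \qed

For Theorem \ref{t:exp} we need a lower bound on the growth of $s_r(x)$. Put
$$
N_x(t):=\int_{D\cap B(x,t)}s_{|u-x|}(u)\,du,
$$
and note that $N_x(t)\le c\,t^{d+\alpha}$.

\begin{lemma}\label{l:grow}
Let $x\in D$, and suppose that $N_x(t)\ge\theta t^{d+\alpha}$ for $0<t<R_1$. Then
$$
s_R(x)\ge c\,(R/r)^{c\theta}s_r(x),\qquad 0<r<R<R_1,
$$
where $c=c(d,\alpha)$.
\end{lemma}

\pf Let $I(t):=\int_{[t,2t)}\rho^{-d-\alpha}\,dN_x(\rho)$, so that $I(t)\le C$. If $t\le|u-x|<2t$, then $B(u,|u-x|)\subset B(x,4t)$. The strong Markov property at $\tau_{D\cap B(x,t)}$ and (\ref{iw}) therefore give
$$
s_{4t}(x)\ge s_t(x)\big(1+cI(t)\big).
$$
As $I$ is bounded, $\ln\big(s_{4t}(x)/s_t(x)\big)\ge cI(t)$. Sum this over $t=r,2r,\dots,2^{n-1}r$, where $2^{n-1}r<R\le2^nr$, and use $s_{2t}\asymp s_t$. Integrating by parts, we obtain
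\begin{align*}
2\ln\frac{s_R(x)}{s_r(x)}+C&\ge c\int_{[r,R)}\rho^{-d-\alpha}\,dN_x(\rho)\\
&\ge c\left((d+\alpha)\int_r^R\frac{N_x(\rho)}{\rho^{d+\alpha+1}}\,d\rho-\frac{N_x(r)}{r^{d+\alpha}}\right)\ge c\,\theta\ln\frac Rr-C .
\end{align*}
\qed

\noindent{\bf Proof of Theorem \ref{t:exp}.} In parts (a) and (b), constants may depend on those in the hypotheses.

(a) If (\ref{rd}) holds, then $Q_x\le c(h/a\vee1)^\gamma$ and $Q_w\le c(h/b\vee1)^\gamma$. Theorem \ref{t:gen} gives (\ref{4G}).

Conversely, assume (\ref{4G}). Fix $x\ne w$ in $D$ and $r\le\ell=|x-w|$. Use $h\le\ell$ and integrate (\ref{4G}) over $y\in D\cap B(x,r)$ and $z\in D\cap B(w,\ell)$. Since $\gamma<\alpha$, we get
$$
s_r(x)s_\ell(w)\le c\,\ell^{d+\gamma}r^{\alpha-\gamma}G_D(x,w).
$$
By (\ref{green2}), $G_D(x,w)\le c\,s_\ell(x)s_\ell(w)\ell^{-d-\alpha}$. Hence
\begin{equation}\label{rd2}
s_r(x)\le c\,(r/\ell)^{\alpha-\gamma}s_\ell(x).
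\end{equation}
Now let $2r<R<\diam D$; the case $2r\ge R$ is trivial. The number
$$
t:=\inf\{|x-w|:\ w\in D,\ |x-w|\ge R/2\}
$$
is finite, and $D\cap B(x,t)=D\cap B(x,R/2)$. Choose $w\in D$ with $t\le\ell\le2t$. Then $\ell\ge R/2$ and $s_\ell(x)\le c\,s_t(x)\le c\,s_R(x)$, so (\ref{rd2}) gives (\ref{rd}).

(b) Assume (\ref{rd}) for some $\gamma<\alpha$. Fix $L>1$ such that $s_R(x)\ge2s_r(x)$ whenever $R=Lr<\diam D$. By the strong Markov property and (\ref{exit}),
$$
2s_r(x)\le s_R(x)\le s_r(x)+c\,r^{-\alpha}s_r(x)\sup_u\E_u\tau_{D\cap B(x,R)} .
$$
This gives (\ref{fat}).

Conversely, assume (\ref{fat}), and let $U=D\cap B(x,t)$ with $t<\diam D$. Applied to $U$, (\ref{green}) gives $G_U(u,v)\le c|u-v|^{-d}\E_v\tau_U$. So for $0<\zeta<1$,
$$
\sup_u\E_u\tau_U\le c(\zeta t)^\alpha+c(\zeta t)^{-d}\int_U\E_v\tau_U\,dv .
$$
Choosing $\zeta$ small, we find $\int_U\E_v\tau_U\,dv\ge c\,t^{d+\alpha}$. As $\E_v\tau_U\le Ct^\alpha$, such a bound persists for the integral over $U\setminus B(x,\zeta't)$, with $\zeta'$ small and fixed. On that set $\E_v\tau_U\le s_{2t}(v)\le C s_{|v-x|}(v)$. Hence $N_x(t)\ge\theta t^{d+\alpha}$ for some $\theta>0$. Lemma \ref{l:grow} and part (a) finish the proof of (b).

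(c) Let $D$ be bounded and $\kappa$-fat, $x\in D$ and $t<R_1$. Then $D\cap B(x,t)$ contains a ball $B(v,\kappa t/2)$. This is clear if $\dist(x,\partial D)\ge t/2$. Otherwise apply the definition with radius $t/2$ at a boundary point nearest to $x$. For $u\in B(v,\kappa t/4)\setminus B(x,\kappa t/8)$ we have
$$
s_{|u-x|}(u)\ge\E_u\tau_{B(u,\kappa t/8)}=c(\kappa t)^\alpha .
$$
Therefore $N_x(t)\ge c\,\kappa^{d+\alpha}t^{d+\alpha}$. Lemma \ref{l:grow} gives (\ref{rd}) with $\alpha-\gamma=c_1\kappa^{d+\alpha}$ for $R<R_1$. The remaining radii cost only a factor depending on $\diam D/R_1$.

For the example, let $\kappa\le1/64$, let $v_0$ be a unit vector, and put
$$
\rho_i=8\kappa2^{-i},\qquad B_i=B(2^{-i}v_0,\rho_i),\qquad U_k=\bigcup_{i\ge k}B_i,\qquad D=U_0 .
$$
We check that $D$ is $\kappa$-fat with $R_1=1$. For $r<1$, the ball $B(0,r)$ contains some $B_i$ with $\rho_i\ge2\kappa r$. This handles $Q=0$. Let $Q\in\partial B_i$. If $r\le2\rho_i$, use the ball of radius $r/2$ internally tangent to $B_i$ at $Q$. If $2\rho_i<r\le2^{2-i}$, use $B_i$. If $r>2^{2-i}$, use $B(0,r/2)\subset B(Q,r)$.

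The shell $B(2^{-i}v_0,2\rho_i)\setminus B_i$ lies outside $D$. So from every point of $U_k$ the process jumps out of $D$ at rate at least $c\rho_k^{-\alpha}$, and (\ref{iw}) gives $\sup_u\E_u\tau_{U_k}\le c\rho_k^\alpha$. The rate of jumps from $U_k$ into $B_{k-1}$ is at most $c\,\kappa^d2^{k\alpha}$. Let $x=2^{-n}v_0$. The strong Markov property and (\ref{iw}) give
$$
\E_x\tau_{U_{k-1}}\le(1+c\,\kappa^{d+\alpha})\,\E_x\tau_{U_k},\qquad 1\le k\le n .
$$
Since $U_n\subset B(x,2^{1-n})$, it follows that $s_{1/2}(x)\le(1+c\,\kappa^{d+\alpha})^n s_{2^{1-n}}(x)$. Letting $n\to\infty$ in (\ref{rd}) forces $\alpha-\gamma\le c_2\kappa^{d+\alpha}$. \qed

\section{Jump functionals and the relativistic stable process}

In this section $X$ is the isotropic stable process and $D$ is an arbitrary bounded open set. Up to a constant factor, the double integral below is the expectation of $\sum_{s<\tau_D}|F(X_{s-},X_s)|$ for the process started at $x$ and conditioned to go to $w$; see \cite{CS2}. Kim and Lee \cite[Section 4]{KL} bounded it when $D$ is $\kappa$-fat and $|F(y,z)|\le c|y-z|^\beta$ with $\beta>\alpha$. Their argument needs $\gamma<\alpha$, because $|x-y|^{\alpha-\gamma-d}$ must be integrable. Lemma \ref{l:one} lets us dispense with this.

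\begin{thm}\label{t:jump}
Let $R=\diam D$, and let $F$ be a Borel function with $|F(y,z)|\le\omega(|y-z|)$, where $\omega$ is nondecreasing. Then
$$
\sup_{x\ne w}\int_D\int_DG(x,y,z,w)\frac{|F(y,z)|}{|y-z|^{d+\alpha}}\,dy\,dz\le c(d,\alpha)\,R^\alpha\int_0^{2R}\frac{\omega(t)}{t^{1+\alpha}}\,dt .
$$
\end{thm}

\pf By summing over $t=2^{-i}R$, $i\ge0$, it suffices to prove that
\begin{equation}\label{It}
\iint_{|y-z|\le t}G(x,y,z,w)\,dy\,dz\le c\,R^\alpha t^d,\qquad 0<t\le R .
\end{equation}
Where $a\wedge b>t$, we have $h\le a\wedge b$ and $\ell\le3(a\vee b)$. Theorem \ref{t:main} then bounds the integrand by $c(a^{\alpha-d}+b^{\alpha-d})$, and this region contributes at most $cR^\alpha t^d$.

By symmetry, it remains to treat the region $b\le t$, in which $|y-w|\le2t$. If $\ell\ge12t$, Lemma \ref{l:one} and (\ref{exit}) bound its contribution by
$$
\frac{c\,t^d}{\pi_{2t}(w)}\int_{B(w,2t)}G_D(z,w)\,dz\le c\,t^{d+\alpha}.
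$$
If $\ell<12t$, then $a<14t$ in this region. By (\ref{exit}) and (\ref{green}), its contribution is at most
$$
c\,\frac{t^\alpha\pi_\ell(x)\cdot t^\alpha\pi_\ell(w)}{\pi_\ell(x)\pi_\ell(w)\ell^{\alpha-d}}\le c\,t^{d+\alpha}.
$$
This proves (\ref{It}). \qed

The integral condition on $\omega$ cannot be weakened. If it fails and $F(y,z)=\omega(|y-z|)$, the double integral already diverges over $B\times B$, for any ball $B$ with closure in $D\setminus\{x,w\}$. We do not claim that $F$ belongs to the class ${\bf A}_2$ used in \cite{KL} when $D$ is arbitrary. That class involves an additional uniform integrability, which the next result does not need.

Let $d\ge2$ and $m>0$. Let $X^m$ be the relativistic stable process, with generator $m-(m^{2/\alpha}-\Delta)^{\alpha/2}$ and Green function $G^m_D$. The comparison $G_D^m\asymp G_D$ is known in bounded $C^{1,1}$ sets \cite{R,CS3}, Lipschitz domains \cite{GR} and $\kappa$-fat sets \cite{KL}.

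\begin{thm}
For every bounded open set $D$ there is $c=c(d,\alpha,m,\diam D)$ such that $c^{-1}G_D\le G^m_D\le c\,G_D$ off the diagonal.
\end{thm}

\pf Let $j$ and $j^m$ be the two L\'evy densities. By \cite{R,CS3}, $j^m\le j$, the ratio $j^m/j$ is bounded below on bounded sets, and $\int(j-j^m)\,du=m$. The known comparison in a ball containing $D$ gives $G^m_D(x,y)\le c|x-y|^{\alpha-d}$. So $X^m$ satisfies (C1)--(C5) with $\Phi(r)=r^\alpha$ and $R_0=\diam D$. By (\ref{green2}), it suffices to compare the mean exit times of the two processes from open sets $U\subset D$, uniformly in $U$.

We use the following decomposition (cf.\ \cite{R,GR}). The process $X$ is the sum of $X^m$ and an independent compound Poisson process, whose first jump time $S$ is exponential with rate $m$. Put
$$
\sigma:=\E_x[\tau^m_U\wedge S]=\E_x[\tau_U\wedge S].
$$
Then $\P_x(S\le\tau^m_U)=m\sigma$. For $\tau=\tau_U$ and for $\tau=\tau_U^m$, the Markov property at $S$ gives
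$$
\sigma\le\E_x\tau\le\sigma\big(1+m\sup_u\E_u\tau\big)\le c\,\sigma ,
$$
where the last step uses (C4). \qed

\section{Extension}

Theorem \ref{t:gen} does not require stability. Suppose that $\alpha_2<2$, $R_0<\infty$ and $j(u)\asymp|u|^{-d}/\Phi(|u|)$ for $|u|\le2R_0$. Then (C1)--(C3) and (C5) follow by direct integration, with a constant that may depend on the process and on $R_0$. Hence Theorem \ref{t:gen} and (\ref{green2}) hold in every open set of diameter at most $R_0$ that satisfies (C4). In particular they hold in all bounded open sets for transient subordinate Brownian motions of the type studied in \cite{KSV1,KPS}, whose L\'evy densities and potential kernels satisfy these bounds \cite{KSV1}.

From now on $X$ is a stable process as in Theorem \ref{t:iff}, and constants may depend on $X$. We have $\nu(rE)=r^{-\alpha}\nu(E)$. The potential kernel $G(x)=G_{\R^d}(0,x)$ is locally integrable and homogeneous of degree $\alpha-d$, and $G(x)\ge c|x|^{\alpha-d}$; see \cite{BS}. We also use \cite[Theorem 1]{BS}: \emph{if $\nu(B(v,r))\le c\,r^\beta$ for $|v|=1$ and $0<r<1/2$, with some $\beta>d-2\alpha$, then $G$ is finite and continuous on the unit sphere.}

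\medskip
\noindent{\bf Proof of Theorem \ref{t:iff}.} Setting $y=z$ shows that (ii) implies (i).

Assume (iii). We verify (C1)--(C4) with $\Phi(r)=r^\alpha$ and $R_0=\infty$; then (ii) follows from Theorem \ref{t:gen}. Condition (C2) holds by homogeneity, and (C3) is (\ref{A}). For $|v|=1$ put $\iota(v)=\essinf_{B(v,1/2)}j$. By (\ref{A}),
$$
\iota(v)\ge c\,\nu(B(v,1/2))\ge c\,\iota(v')\qquad\text{if }|v'|=1,\ |v-v'|\le1/2 .
$$
The first inequality shows that $\iota$ is positive at unit vectors in the support of $\nu$. Since the sphere is compact and connected, $\inf\iota>0$, and (C1) follows by homogeneity. Finally, (\ref{A}) with radius $1/2$ gives $\nu(B(v,r))\le c\,r^{d-\alpha}$ for $|v|=1$ and $r<1/2$. The theorem quoted above yields (C4).

Now assume (i). We prove (iii) in six steps.

\medskip
\noindent{\it Step 1: the potential kernel.} By scaling, (\ref{3G}) holds in all balls with the same constant. Letting the radius tend to infinity gives $G(x)G(z)\le c\,k(x,0,z)G(x-z)$. Take $|x|=1$ and integrate over $2<|z|<3$. We find that $G$ is bounded on the unit sphere, so $G(x)\asymp|x|^{\alpha-d}$. By (\ref{smp}), there is $\eta\in(0,1/4)$ such that
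\begin{equation}\label{ball}
G_{B(y,r)}(y,u)\ge c|u-y|^{\alpha-d},\qquad 0<|u-y|<\eta r .
\end{equation}

\noindent{\it Step 2: the constant in {\rm(\ref{3G})} is uniform over bounded open sets.} Suppose not. Then for each $n$ there are a bounded open set $D_n$ and distinct points $x_n,y_n,z_n\in D_n$ with
$$
G_{D_n}(x_n,y_n)G_{D_n}(y_n,z_n)>n\,k(x_n,y_n,z_n)\,G_{D_n}(x_n,z_n).
$$
Choose disjoint balls $B(v_n,2r_n)\subset B(0,1)$, and $\lambda_n>0$ so small that $D_n'=v_n+\lambda_nD_n\subset B(v_n,r_n)$. Let $D=\bigcup_nD_n'$, and let $x',y',z'\in D_n'$ be the images of the three points. By (\ref{smp}), scaling and Step 1,
$$
G_D(x',z')\le\lambda_n^{\alpha-d}G_{D_n}(x_n,z_n)+c\,r_n^{\alpha-d}.
$$
Moreover $G_D\ge G_{D_n'}$ and $k(x',y',z')=\lambda_n^{\alpha-d}k(x_n,y_n,z_n)$. If each $\lambda_n$ is small enough, the strict inequality above therefore persists in $D$ at $x',y',z'$, for every $n$. This contradicts (i).

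\medskip
\noindent{\it Step 3: the relative Kato condition.} We probe $\nu$ with small balls $b_x=B(x,\eps)$. Put
$$
T=\int\E_u\tau_{b_x}\,du=c\,\eps^{d+\alpha},\qquad \sigma_x(u)=T^{-1}\E_u\tau_{b_x},\qquad n_x(u)=\int\sigma_x(u+v)\,\nu(dv).
$$
Then $\sigma_x$ is a probability density on $b_x$, bounded by $c\,\eps^{-d}$. As $\eps\to0$, $n_x(u)\,du$ converges vaguely on $\R^d\setminus\{x\}$ to the translate of $\nu$ by $x$. Suppose that $b_x\subset D$ is at a positive distance from $D\setminus b_x$. By (\ref{smp}), (\ref{iw}) and symmetry,
\begin{equation}\label{fx}
f_x(v):=\frac1T\int_{b_x}G_D(x',v)\,dx'=\sigma_x(v)+\int_{D\setminus b_x}n_x(u)G_D(u,v)\,du,\qquad v\in D .
\end{equation}

Let $2\eps<r\le|y-x|/2$, $B=B(y,r)$ and $D=B\cup b_x$. If $\eta r/2<|z-y|<\eta r$, then (\ref{3G}) and (\ref{ball}) give $G_D(x',y)\le c\,G_D(x',z)$ for $x'\in b_x$. Hence $f_x(y)\le c\,f_x(z)$. Averaging over $z$ and using (\ref{fx}), we get
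$$
f_x(y)\le c\,r^{-d}\int_Bf_x\le c\,r^{\alpha-d}\int_Bn_x .
$$
On the other hand, $f_x(y)\ge c\int_{B(y,\eta r)}|u-y|^{\alpha-d}n_x(u)\,du$ by (\ref{fx}) and (\ref{ball}). Therefore
\begin{equation}\label{rk}
\int_{B(y,r)}|u-y|^{\alpha-d}n_x(u)\,du\le c\,r^{\alpha-d}\int_{B(y,r)}n_x(u)\,du,\qquad 2\eps<r\le|y-x|/2 .
\end{equation}

\noindent{\it Step 4: an inequality for $\nu$.} For $v\ne0$ let $\vartheta(v):=\limsup_{t\to0}t^{-d}\nu(B(v,t))$. Fix $x\ne z$ with $\vartheta:=\vartheta(x-z)<\infty$, and put
$$
\Psi(y,\rho):=\nu\big(B(y-x,\rho)\big)\,\nu\big(B(y-z,\rho)\big).
$$
We claim that for $0<\rho\le(|y-x|\wedge|y-z|)/10$,
\begin{equation}\label{star}
\Psi(y,\eta\rho)\le c\,k(x,y,z)\left[\rho^{2d-2\alpha}\vartheta+\rho^{d-\alpha}\Psi(y,4\rho)\right].
\end{equation}
Let $B=B(y,\rho)$ and $D=B\cup b_x\cup b_z$, with $\eps$ small. Integrate (\ref{3G}) at the points $x',y,z'$ over $x'\in b_x$ and $z'\in b_z$, and use (\ref{fx}) for $f_z$. This gives
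\begin{equation}\label{int3G}
f_x(y)f_z(y)\le c\,k(x,y,z)\,\frac1T\int_{b_x}f_z=c\,k(x,y,z)\int_{b_x\cup B}n_zf_x .
\end{equation}
By (\ref{fx}) and (\ref{ball}), the left side is at least
$$
c\,\rho^{2\alpha-2d}\int_{B(y,\eta\rho)}n_x\int_{B(y,\eta\rho)}n_z .
$$
We estimate the right side as $\eps\to0$, with $x,y,z,\rho$ fixed. On $b_x$ we have
$$
n_z\le c\,\eps^{-d}\nu\big(B(x-z,2\eps)\big)\le c\,\vartheta+o(1),
$$
and $n_x$ obeys the same bound on $b_z$. The integrals $\int_Bn_x$ and $\int_Bn_z$ stay bounded, and so does $G_D$ between different components of $D$. Thus (\ref{fx}) gives $\int_{b_x}f_x=1+O(\eps^d)$. For $v\in B$, (\ref{fx}), Step 1 and (\ref{rk}) with center $v$ and radius $2\rho$ give
$$
f_x(v)\le c\,\rho^{\alpha-d}\int_{B(y,3\rho)}n_x+O(\eps^d).
$$
Hence the upper limit of the last integral in (\ref{int3G}) is at most $c\,\vartheta+c\,\rho^{\alpha-d}\Psi(y,4\rho)$. Letting $\eps\to0$ proves (\ref{star}).

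\medskip
\noindent{\it Step 5: the lower bound for $\nu$.} Let $x=0$, $|z|=1$ and $\vartheta=\vartheta(z)<\infty$. Fix a unit vector $v_0$ in the support of $\nu$, and take $y=Rv_0$ and $\rho=R/20$ with $R\ge40/\eta$. Both balls in $\Psi(y,\eta\rho)$ contain $B(y,\eta\rho/2)$. By homogeneity,
$$
\Psi(y,\eta\rho)\ge c\,R^{-2\alpha},\qquad \Psi(y,4\rho)\le CR^{-2\alpha},\qquad k(0,y,z)\le CR^{2\alpha-2d}.
$$
So (\ref{star}) gives $c\,R^{-2\alpha}\le C\vartheta+CR^{-d-\alpha}$. Since $d>\alpha$, a large fixed $R$ gives $\vartheta\ge c$.

Let $j$ be the density of the absolutely continuous part of $\nu$. By Lebesgue's differentiation theorem, $\vartheta(v)=|B(0,1)|\,j(v)<\infty$ for a.e.\ $v$. By homogeneity we conclude that
\begin{equation}\label{jlow}
j(v)\ge c|v|^{-d-\alpha}\qquad\text{a.e.}
\end{equation}

\noindent{\it Step 6: the $A_1$ condition.} Keep $x=0$, $|z|=1$ and $\vartheta=\vartheta(z)<\infty$. Then
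$$
M:=\sup_{0<t\le1/2}t^{-d}\nu(B(z,t))
$$
is finite. We show that $M\le c\,\vartheta$.

Let $0<t=|y-z|\le1/4$, so that $k(0,y,z)\le Ct^{\alpha-d}$. Put $\delta_n=\frac25(\eta/4)^n$ and $\psi_n=\Psi(y,\delta_nt)$. Inequality (\ref{star}) with $\rho=\delta_{n-1}t/4$ gives
$$
\psi_n\le Ct^{d-\alpha}\vartheta+C\delta_{n-1}^{d-\alpha}\psi_{n-1},\qquad n\ge1 .
$$
By iteration,
$$
\psi_n\le C_nt^{d-\alpha}\vartheta+\beta_n\psi_0,\qquad \beta_n:=\prod_{i=0}^{n-1}\big(C\delta_i^{d-\alpha}\big),
$$
where $C_n$ denotes a constant that may depend on $n$. Note that $\beta_n$ tends to zero faster than any power of $\delta_n$.

By (\ref{jlow}), $\psi_n\ge c\,\delta_n^dt^{-\alpha}\nu(B(y,\delta_nt))$. Also $\psi_0\le Ct^{-\alpha}\nu(B(z,2t))\le CMt^{d-\alpha}$. Therefore
$$
\nu\big(B(y,\delta_n|y-z|)\big)\le\big(C_n\vartheta+C\beta_n\delta_n^{-d}M\big)|y-z|^d,\qquad 0<|y-z|\le1/4 .
$$
Each dyadic shell around $z$ is covered by $C\delta_n^{-d}$ such balls with centers in the shell, and $\nu$ has no atoms. Summing over the shells gives
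$$
t^{-d}\nu(B(z,t))\le C_n\vartheta+C\beta_n\delta_n^{-2d}M,\qquad 0<t\le1/4 .
$$
For $1/4\le t\le1/2$ the left side is bounded, and so is at most $C\vartheta$ by Step 5. Fix $n$ with $C\beta_n\delta_n^{-2d}\le1/2$. Since $M<\infty$, we obtain $M\le c\,\vartheta$. By homogeneity,
\begin{equation}\label{A1}
\nu(B(z,t))\le c\,t^dj(z)\qquad\text{for a.e.\ }z\text{ and all }0<t\le|z|/2 .
\end{equation}

Integrate (\ref{A1}) against a nonnegative function in $C_c(\R^d\setminus\{0\})$, divide by $t^d$ and let $t\to0$. This shows that $\nu\le c\,j\,du$. So $\nu$ is absolutely continuous, with density $j$.

Finally, let $0<r\le|v|/2$. Letting $\eps\to0$ in (\ref{rk}), with $x=0$ and $y=v$, gives
$$
\int_{B(v,r)}|u-v|^{\alpha-d}j(u)\,du\le c\,r^{\alpha-d}\nu(B(v,r)).
$$
For a.e.\ $z\in B(v,r)$ we have $\nu(B(v,r))\le c\,r^dj(z)$. If $|z|\ge4r$, this follows from (\ref{A1}) with $t=2r$. If $|z|<4r$, it follows from $\nu(B(v,r))\le c\,r^{-\alpha}$ and (\ref{jlow}). This proves (\ref{A}). \qed

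\begin{example}\label{ex}\rm
Condition (\ref{A}) holds if $j(u)\asymp|u|^{-d-\alpha}$. It also holds for
$$
j(u)=|u|^{\beta-d-\alpha}\dist(u,L)^{-\beta},\qquad 0<\beta<\alpha\wedge(d-1),
$$
where $L$ is a line through the origin. Indeed, for $|v|=1$ and $t\le1/2$ we have $\int_{B(v,t)}j\le c\,t^d(t+\dist(v,L))^{-\beta}$. Summing over dyadic $t\le r$ bounds the left side of (\ref{A}) by $c\,r^\alpha(r+\dist(v,L))^{-\beta}$, as required.

In the other direction, suppose that $\nu$ is singular, or has a continuous density that vanishes in some direction. Then Theorem \ref{t:iff} shows that even (\ref{3G}) fails in some bounded open set.
\end{example}

\end{document}
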